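\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\EF}{E_{\mathrm{F}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Ri}{\mathrm{R}}
\newcommand{\GP}{G_{\mathrm{P}}}
\newcommand{\GAP}{G_{\mathrm{AP}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Zero-bias anomalies of the magneto-resistance in ballistic vacuum
tunneling: Criterion and line shapes for wide planar junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The low-bias conductance of a wide vacuum gap between identical ferromagnetic
crystals is derived to all orders in the tunnel coupling, with the image
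potential and the bias drop included. Under explicit non-degeneracy
assumptions, a zero-bias singularity arises only from surface states that are
bound on the projected bulk Fermi surface. A state on the edge of this
projection produces a $|V|^{1/2}$ cusp in the conductance for parallel
magnetizations. A state embedded in it by mirror symmetry produces a
$|V|^{-1/2}$ peak. The height of the peak decays with the gap width $d$ as
$\exp(-3\kappa d/2)$, in violation of the usual law $\exp(-2\kappa d)$.
Amplitudes and crossover functions are obtained explicitly. Neither the
exponents nor the crossover functions depend on the barrier shape.
\end{abstract}

\maketitle

\section{Introduction}

The tunnel magneto-resistance (TMR) of a magnetic junction often has a sharp
maximum at zero bias. This zero-bias anomaly (ZBA) is commonly ascribed to
magnons~\cite{Zhang97} or to defects in the barrier. It was not found in vacuum
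tunneling to Co(0001) with a scanning tunneling microscope.~\cite{Ding03} Henk
and Bruno~\cite{Henk03} modeled the biased vacuum gap by the multiple-image
potential and a linear drop. Their ballistic calculation for a planar Co(0001)
junction gave a slowly varying TMR and no ZBA. They also observed that the
outcome depends on the barrier shape chosen.

The analytical theory of thick barriers rests on two rules. The conductance
decays as $\exp(-2\kappa d)$, where $\kappa$ is the smallest available decay
constant.~\cite{Mavropoulos00,Mazin01} The transmission factorizes into two
surface functions and a barrier factor.~\cite{Belashchenko04} Surface
resonances are the known exception to factorization: two equal resonances
transmit almost perfectly when their splitting exceeds their
width.~\cite{Wunnicke02} Calculations for Fe junctions show that resonances can
dominate the conductance, and that they are quenched by roughness~\cite{Xu06}
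or by a bias comparable to their width.~\cite{Belashchenko05,Rungger09} Very
recently, a surface state was found to dominate Co/vacuum/Co(0001) junctions as
well.~\cite{Kurniawan26}

If the width of a resonance is bounded from below, factorization is restored
for large $d$. The width varies along the Fermi contour, however, and it can
vanish at isolated points. This raises the question of what such points
contribute to the current.

We answer it here for a class of barriers that contains the one of Henk and
Bruno. Without such points we prove that the TMR has no cusp, which extends
their numerical finding to general electrodes and barrier shapes. With such
points, ballistic tunneling has a ZBA, and we determine its form. The two-level
picture of resonant tunneling and the quenching by bias are due to the works
just cited. To our knowledge the power laws, their crossover functions, and the
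decay exponent $3/2$ are new.

Section~\ref{sec:theory} specifies the barrier and the electrodes and provides
three lemmas. The conductances and the TMR are derived in
Section~\ref{sec:results}, which ends with a model electrode and with comments
on Co(0001).

\section{Theoretical}
\label{sec:theory}

We use Hartree units and measure energies from the vacuum level, so that the
work function is $-\EF>0$. The electrons are independent, spin and lateral
crystal momentum $\kk$ are conserved, and the temperature is zero. As in
layer-KKR calculations, wave functions in the gap are expanded in a fixed
number $N$ of beams $\kk+\mathbf{b}_\nu$. Here $\kk$ lies in the first
two-dimensional Brillouin zone, and $\nu=0$ is the specular beam,
$\mathbf{b}_0=0$. The letters $C$ and $c$ denote positive constants that are
independent of $d$ and of the bias $V$.

\subsection{The tunnel barrier}

\subsubsection{Admissible shapes}

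The left electrode (L) fills $z<0$. The right one (R) is its mirror image in
$z>d$, with parallel (P) or antiparallel (AP) magnetization. The bias shifts L
rigidly by $-V/2$ and R by $+V/2$. The potential $v(z;V)$ in the gap is
laterally constant. We require it to be analytic in $V$ in a fixed disk, and to
satisfy there
\begin{subequations}
\label{eq:class}
\begin{align}
 v(d-z;V)&=v(z;-V),\\
 |v(z;V)|&\le \frac{C}{1+\min(z,d-z)}+C|V|,\label{eq:classb}\\
 v(z;V)&\to v_\infty(z)-V/2\qquad(d\to\infty,\ z\text{ fixed}).
 \label{eq:classc}
\end{align}
\end{subequations}
Thus $v_\infty$ is the barrier of the free surface. The image-charge barrier of
Ref.~\onlinecite{Henk03} is admissible. Its central part is bounded by the two
direct image terms plus the bias term. The parameters of its Lorentzian flanks
are rational functions of the value and the slope at the matching points, and
these converge for $d\to\infty$.

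Each beam obeys
\begin{equation}
 \psi''=(\kappa_\nu^2+2v)\psi,\qquad
 \kappa_\nu^2=|\kk+\mathbf{b}_\nu|^2-2E .
 \label{eq:beam}
\end{equation}
The beam amplitudes on the two faces of the gap are therefore related by
\begin{equation}
 \psi'(0)=-K_\Le\psi(0)+\tau\psi(d),\qquad
 \psi'(d)=K_\Ri\psi(d)-\tau\psi(0),
 \label{eq:gap}
\end{equation}
with real diagonal matrices $K_\Le$, $K_\Ri$, and $\tau$. Let $\psi_\infty$ be
the decaying solution for $v_\infty$, and put
$K_\infty=-\psi_\infty'(0)/\psi_\infty(0)$. We assume that $\psi_\infty$ has no
zero in $z\ge0$ at $E=\EF$. In other words, a hard wall at $z=0$ would bind no
image state at or below $\EF$.

\subsubsection{Wide gaps}

\begin{lemma}
\label{lem:barrier}
In a fixed neighborhood of $E=\EF$, $V=0$, uniformly in $\kk$,
\begin{equation}
 K_\Le\to K_\infty(E+V/2),\qquad K_\Ri\to K_\infty(E-V/2)\qquad(d\to\infty),
\end{equation}
together with all derivatives in $E$, $\kk$, and $V$. Every such derivative of
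$\ln\tau_\nu$ is $O(d)$. At $V=0$,
\begin{equation}
 \ln\tau_\nu=-\kappa_\nu d-\frac{1}{\kappa_\nu}\int_0^d v\,\dd z+O(1).
 \label{eq:tau}
\end{equation}
\end{lemma}

\begin{pf}
We drop the beam index and allow small imaginary parts of $E$, $\kk$, and $V$.
Let $\psi$ solve eq.~(\ref{eq:beam}) with $\psi(0)=0$ and $\psi'(0)=1$. Then
$\tau=1/\psi(d)$ and $K_\Ri=\psi'(d)/\psi(d)$. The function
$\mu=\psi'/\psi-\kappa$ satisfies
\begin{equation}
 \mu'=2v-2\kappa\mu-\mu^2 .
 \label{eq:riccati}
\end{equation}
For the free surface, $\psi$ is not the decaying solution, so $\mu\to0$ as
$z\to\infty$. Given a small $\epsilon$, we can therefore fix $z_1$ and the
complex neighborhood such that, for large $d$, $|\mu(z_1)|\le\epsilon$ and
$2|v|\le\epsilon\re\kappa$ on $[z_1,d-z_1]$. On this interval
\begin{equation}
 |\mu|'\le2|v|-(\re\kappa)|\mu|,
 \label{eq:contract}
\end{equation}
and $|\mu|$ stays below $\epsilon$.

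Now compare $\psi(z)$ with $\psi_\infty(d-z)$, taken at energy $E-V/2$. The
difference of their logarithmic derivatives obeys the same inequality, with
$v$ replaced by $v-v_\infty(d-z)-V/2$. By eqs.~(\ref{eq:class}) and dominated
convergence, the difference tends to zero at $z=d-z_1$. Integration of
eq.~(\ref{eq:beam}) over the remaining fixed interval gives the limit of
$K_\Ri$, and a nonzero limit of $\psi(d)/\psi(d-z_1)$. The limit of $K_\Le$
follows by reflection.

Consequently $\ln\psi(d)=\kappa d+\int_{z_1}^{d-z_1}\mu\,\dd z+O(1)=O(d)$.
Cauchy's formula yields the statements on derivatives. At $V=0$,
eqs.~(\ref{eq:classb}) and (\ref{eq:contract}) give
$|\mu|\le C/[1+\min(z,d-z)]$, so that $\int\mu^2\dd z=O(1)$. Integrating
eq.~(\ref{eq:riccati}) then proves eq.~(\ref{eq:tau}).
\end{pf}

The integral in eq.~(\ref{eq:tau}) is $O(\ln d)$. For the image potential it
makes $\tau_\nu$ of order $d^{1/(2\kappa_\nu)}e^{-\kappa_\nu d}$. In all cases
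$\|\tau\|\le C\tau_0$, and $\tau_\nu/\tau_0\to0$ for $\nu\ne0$ in the interior
of the zone. A change of $E$, $\kk$, or $V$ by $O(1/d)$ changes $\tau_\nu$ by a
bounded factor. For a change by $o(1/d)$ this factor tends to 1.

\subsection{Transmission and conductance}

For each spin, an electrode is represented by its embedding
potential.~\cite{Inglesfield81} Solutions that are outgoing or decaying in the
left crystal obey $\psi'(0)=\Lambda(E,\kk)\psi(0)$, and the matrix
$W=i(\Lambda-\Lambda^\dagger)/2\ge0$ measures their flux. For $j=\Le,\Ri$ we
define
\begin{equation}
 M_j=\Lambda(E_j,\kk)+K_j,\qquad g_j=M_j^{-1},\qquad E_{\Le,\Ri}=E\pm V/2,
\end{equation}
and $A_j=(g_j-g_j^\dagger)/2i=g_jW_jg_j^\dagger=g_j^\dagger W_jg_j$.

Matching to eq.~(\ref{eq:gap}) leads to the block matrix
$\mathcal{M}=\bigl(\begin{smallmatrix}M_\Le&-\tau\\-\tau&M_\Ri
\end{smallmatrix}\bigr)$. The Landauer transmission is
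$T=4\operatorname{tr}[W_\Ri\mathcal{G}W_\Le\mathcal{G}^\dagger]$, where
$\mathcal{G}$ is the RL block of $\mathcal{M}^{-1}$.~\cite{Wortmann02} Block
inversion gives $\mathcal{G}=g_\Ri Zg_\Le$ and
\begin{equation}
 T=4\operatorname{tr}\bigl[A_\Ri ZA_\Le Z^\dagger\bigr],\qquad
 Z=\tau\,(1-g_\Le\tau g_\Ri\tau)^{-1}.
 \label{eq:T}
\end{equation}
This expression contains all multiple reflections in the gap.

\begin{lemma}
\label{lem:bound}
$T\le\min\{N,\;16N\|\tau\|^2\|g_\Le\|\|g_\Ri\|\}$.
\end{lemma}

\begin{pf}
There are at most $N$ transmitting channels, so unitarity gives $T\le N$. This
implies the second bound if $\|\tau\|^2\|g_\Le\|\|g_\Ri\|>1/2$. Otherwise
$\|Z\|\le2\|\tau\|$, and we insert $\|A_j\|\le\|g_j\|$ in eq.~(\ref{eq:T}).
\end{pf}

The conductance $I/V$ per area, in units of $e^2/[(2\pi)^2h]$, and the TMR are
\begin{equation}
 G(V)=\sum_{\text{spin}}\int_{-1/2}^{1/2}\!\dd\theta\int\!\dd^2k\;
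 T(\EF+\theta V,\kk;V),\qquad
 \rho=\frac{\GP-\GAP}{\GP+\GAP}.
 \label{eq:G}
\end{equation}
These are the averaged conductance and the asymmetry used in
Ref.~\onlinecite{Henk03}. Reflection at the midplane, combined with an exchange
of the spins in the AP case, shows that $\GP$ and $\GAP$ are even in $V$.

\subsection{Surface states at the Fermi level}

\subsubsection{Assumptions on the free surface}
\label{sec:assumptions}

Put $M=\Lambda+K_\infty$. Up to a constant factor, $g=M^{-1}$ is the Green
function of the free surface on the plane $z=0$. Let $F_\sigma$ be the closed
projection of the bulk Fermi surface of spin $\sigma$. We assume that the
projection at a nearby energy $E$ lies within $C|E-\EF|$ of $F_\sigma$, as it
does for a nonvanishing Fermi velocity.

We call a point of $F_\sigma$ \emph{regular} if it has a neighborhood $U$ with
the following properties for $E$ near $\EF$. The matrix $g$ is bounded and
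continuous. It is absolutely continuous in $E$ for almost all $\kk$, with
$\partial_Eg$ integrable over $U$. Finally,
\begin{equation}
 \sup_U\|g(E)-g(\EF)\|+\int_U\|\partial_Eg(E)-\partial_Eg(\EF)\|\,\dd^2k
 \le C|E-\EF|^\alpha
 \label{eq:regular}
\end{equation}
for a fixed $\alpha\in(0,1]$. Points at which $g$ is analytic are regular with
$\alpha=1$. Ordinary square-root band edges are regular with $\alpha=1/2$.

We assume that all points of $F_\sigma$ are regular, apart from finitely many
\emph{critical points} $\kk_*$ in the interior of the zone at which the surface
has a bound state. There, $\Lambda$ is finite, and the kernel of
$M(\EF,\kk_*)$ is spanned by one vector $u$ with specular component $u_0\ne0$.
For the opposite spin, either $g$ is analytic at $\kk_*$ or $\kk_*$ lies
outside the projected Fermi surface. Each critical point is assumed to be of
one of two types.

\emph{Threshold point.} The Fermi contour of a surface state ends on the edge
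of $F_\sigma$. Near $(\EF,\kk_*)$,
\begin{equation}
 M=H-iqB,\qquad q=\sqrt{\xi},\qquad \xi=\pm[E-E_{\mathrm{edge}}(\kk)].
\end{equation}
Here $H$ and $B$ are Hermitian, $H$, $B$, and $E_{\mathrm{edge}}$ are analytic,
and $q=i\sqrt{|\xi|}$ in the band gap $\xi<0$. We require $u^\dagger Bu>0$ and
normalize $u$ by $u^\dagger Bu=1$. We also require
\begin{equation}
 J=\bigl|\nabla_\kk(u^\dagger Hu)\times\nabla_\kk E_{\mathrm{edge}}\bigr|\ne0 .
\end{equation}
The singular spectral density of a single surface at such a point has been
discussed for Weyl semimetals.~\cite{Weyl24}

\emph{Embedded point.} The matrix $M$ is analytic, and $\kk_*$ lies on a mirror
line $s=0$, where $\kk=(p,s)$ are Cartesian coordinates. The vector $u$ is
even, whereas all propagating bulk states on the line near $(\EF,\kk_*)$ are
odd. This is a symmetry-protected bound state in the continuum.~\cite{Hsu16} By
Green's identity, $-u^\dagger\partial_EMu$ is twice the norm of the state, and
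we normalize it to 1. We require a nonzero group velocity
$v_g=|u^\dagger\partial_pMu|$. Off the line the state acquires the half-width
$\gamma s^2$ defined in eq.~(\ref{eq:Demb}) below, and we require $\gamma>0$.

Both types persist under small changes of the surface potential, provided that
the mirror symmetry is kept in the second case.

\subsubsection{Reduction to two levels}

Since $W\ge0$, the relation $Mu=0$ implies $Wu=0$ and hence $M^\dagger u=0$.
Thus $M$ is invertible on the orthogonal complement of $u$, whose projector we
call $Q$. In a small fixed patch around $\kk_*$ and for large $d$, the matrix
$g_j^\perp=Q(QM_jQ)^{-1}Q$ is bounded. Elimination of the complement gives
\begin{equation}
 g_j=g_j^\perp+\frac{\phi_j\chi_j^\dagger}{D_j},\qquad
 D_j=u^\dagger M_j\phi_j=\phi_j^\dagger M_j\phi_j,
 \label{eq:schur}
\end{equation}
where $\phi_j=u-g_j^\perp M_ju$ and
$\chi_j^\dagger=u^\dagger-u^\dagger M_jg_j^\perp$. In particular,
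$\|g_j\|\le C/|D_j|$ and $\im D_j=-\phi_j^\dagger W_j\phi_j$.

At a threshold point we treat $q_j$ as an independent variable. Then $D_j$ is
real for $q_j=0$, and $\partial D_j/\partial q_j=-i\chi_j^\dagger B\phi_j$.
Hence
\begin{equation}
 D_j=a_j-i\beta_jq_j,
 \label{eq:Dthr}
\end{equation}
where $a_j$ is real and analytic, and $\beta_j\to1$ as the critical point is
approached and $d\to\infty$. For $\xi_j>0$ it follows that
$|D_j|\ge c(|a_j|+q_j)$.

At an embedded point $D_j$ is even in $s$. On the mirror line $\phi_j$ is an
even vector, so that $W_j\phi_j=0$. Hence
\begin{equation}
 D_j=a_j-i\gamma_js^2
 \label{eq:Demb}
\end{equation}
with real analytic $a_j$ and $\gamma_j$. The constant $\gamma$ is the value of
$\gamma_j$ at the critical point of the free surface.

By Lemma~\ref{lem:barrier}, $(a_j,\xi_j)$ or $(a_j,s)$, respectively, are
coordinates in the patch, with Jacobians bounded above and below uniformly in
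$d$. Within the region of open channels we therefore have
\begin{equation}
 \operatorname{area}\{|D_j|\le m\}\le
 \begin{cases}Cm^3&\text{(threshold point)},\\
 Cm^{3/2}&\text{(embedded point)}.\end{cases}
 \label{eq:area}
\end{equation}
The origin of these coordinates at $E=\EF$, $V=0$ is displaced by $o(1)$ from
its position for the free surface. From now on $\kk_*$ denotes the displaced
point. We define the coupling of the two surface states by
\begin{equation}
 t=|u_0|^2\,\tau_0(\EF,\kk_*;V{=}0)=e^{-\kappa_*d+o(d)},
 \label{eq:t}
\end{equation}
where $\kappa_*$ is the value of $\kappa_0(\EF,\kk)$ at the critical point.

\begin{lemma}
\label{lem:two}
Consider P alignment. Let $d\to\infty$, with $\kk-\kk_*$, $E-\EF$, and $V$ all
$o(1/d)$. Suppose that $r\to0$, $t/r\to\hat t$, and $D_j/r\to\hat D_j$ with
$\im\hat D_j<0$. Then
\begin{equation}
 \frac{r^2}{t^2}\,T\to
 \frac{4\im\hat D_\Le\,\im\hat D_\Ri}{|\hat D_\Le\hat D_\Ri-\hat t^{\,2}|^2}.
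\end{equation}
The value $\hat t=0$ is allowed.
\end{lemma}

\begin{pf}
Equation~(\ref{eq:schur}) gives $rg_j\to uu^\dagger/\hat D_j$. By
Lemma~\ref{lem:barrier}, $\tau/t\to P_0/|u_0|^2$, where $P_0$ projects on the
specular beam. A product of two numbers in the open lower half-plane never lies
in $[0,\infty)$, so $\hat D_\Le\hat D_\Ri\ne\hat t^{\,2}$. Therefore
$Z/t\to|u_0|^{-2}P_0/[1-\hat t^{\,2}/(\hat D_\Le\hat D_\Ri)]$. Insertion in
eq.~(\ref{eq:T}) completes the proof.
\end{pf}

\subsubsection{R\'esum\'e}

Near a critical point the junction reduces to two coupled levels
(Lemma~\ref{lem:two}). Lemma~\ref{lem:bound} and eq.~(\ref{eq:area}) will allow
us to integrate this limit over $\kk$. The scale of all other contributions is
set by
\begin{equation}
 \bar\tau=\max_{\kk\in F_\uparrow\cup F_\downarrow}\tau_0(\EF,\kk;0)
 =e^{-\bar\kappa d+O(\ln d)},\qquad
 \bar\kappa=\min_{\kk\in F_\uparrow\cup F_\downarrow}\kappa_0(\EF,\kk).
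\end{equation}
Indeed, for $|V|\le1/d$ only momenta within $C/d$ of the projected Fermi
surfaces transmit, and there $\|\tau\|\le C\bar\tau$. All integrals below are
restricted to this set. We divide it into the critical patches and finitely
many regular ones.

\section{Results}
\label{sec:results}

\subsection{Surfaces without critical points}

\begin{theorem}
\label{thm:none}
If there is no critical point, then for both alignments, large $d$, and
$|V|\le1/d$,
\begin{equation}
 G(V)\le C\bar\tau^2,\qquad |G(V)-G(0)|\le Cd^2\bar\tau^2|V|^{1+\alpha}.
\end{equation}
\end{theorem}

\begin{pf}
On a regular patch, $g_j=[1+g(E_j)\,\delta K_j]^{-1}g(E_j)$ with
$\delta K_j=K_j-K_\infty(E_j)\to0$. At fixed $\theta$ and $\kk$,
eq.~(\ref{eq:T}) thus expresses $T$ as a smooth function of $g(E_\Le)$,
$g(E_\Ri)$, and $V$. By Lemma~\ref{lem:barrier}, this function and its partial
derivatives up to second order are $O(\bar\tau^2)$, times a factor $d$ for each
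derivative in $V$. The chain rule and eq.~(\ref{eq:regular}) give, for the
total derivative $\dot T=\dd T/\dd V$,
\begin{equation}
 \int|\dot T(V)|\,\dd^2k\le Cd\bar\tau^2,\qquad
 \int|\dot T(V)-\dot T(0)|\,\dd^2k\le Cd^2\bar\tau^2|V|^\alpha .
 \label{eq:lip}
\end{equation}
Hence $G$ is differentiable at $V=0$. Since it is even, $G'(0)=0$. Integration
of the second bound over the bias proves the claim.
\end{pf}

This excludes a cusp for every admissible barrier. Resonances of nonzero width
are permitted and enter through the constant $C$. They can produce a smooth
peak on the scale of their width, as in Ref.~\onlinecite{Rungger09}.

\subsection{Threshold points: a square-root cusp}

In the next two theorems the limit is $d\to\infty$ with $d^2V\to0$. No relation
between $V$ and $t$ is imposed. In the proofs it suffices to consider
subsequences on which the bounded ratios formed from $t$ and $V$ converge.

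\begin{theorem}
\label{thm:threshold}
If all critical points are threshold points, then $\GP$ and $\GAP$ are
$O(\bar\tau^2)$, and
\begin{align}
 \GP(V)-\GP(0)&=-\sum_{\kk_*}\frac{8\pi t^2}{J}
 \Bigl[f(V,t)-\frac{\pi t}{4}+o\bigl(t+\sqrt{|V|}\bigr)\Bigr]
 +O(d\bar\tau^2|V|),\label{eq:cusp}\\
 \GAP(V)-\GAP(0)&=O\Bigl(\sum_{\kk_*}t^4+d\bar\tau^2|V|\Bigr),
 \label{eq:cuspAP}
\end{align}
where
\begin{equation}
 f(V,t)=\frac{\sqrt{|V|}}{3}+t^2\int_{\sqrt{|V|}}^\infty
 \frac{S^4-V^2}{S^4+4t^2S^2-V^2}\,\frac{\dd S}{S^2}.
 \label{eq:f}
\end{equation}
\end{theorem}

One has $f(0,t)=\pi t/4$. The second term of eq.~(\ref{eq:f}) lies between $0$
and $t^2/\sqrt{|V|}$. For $|V|\gg t^2$, each threshold point thus changes $\GP$
by
\begin{equation}
 -\frac{8\pi t^2}{3J}\sqrt{|V|}.
 \label{eq:sqrt}
\end{equation}

\begin{pf}
The regular patches contribute $O(d\bar\tau^2|V|)$ to the differences, by
eq.~(\ref{eq:lip}). Consider a critical patch at fixed $\theta$, first for P
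alignment. The transmission vanishes unless both $\xi_j$ are positive. There,
Lemma~\ref{lem:bound} gives
\begin{equation}
 T\le C\|\tau\|^2\bigl(|D_\Le|^{-2}+|D_\Ri|^{-2}\bigr).
 \label{eq:dom}
\end{equation}
By eq.~(\ref{eq:area}), the integral of this bound is $O(\bar\tau^2)$.

Let $(x,y)$ be the coordinates $(a_j,\xi_j)$ at $E=\EF$, $V=0$. Then
$a_j=x+O(V)$, $\xi_j=y+O(V)$, and $|\xi_\Le-\xi_\Ri|=|V|$. We compare $T$ with
\begin{equation}
 T^0=\frac{4t^2q_\Le q_\Ri}{|(x-iq_\Le)(x-iq_\Ri)-t^2|^2},
\end{equation}
which is likewise set to zero unless both $\xi_j$ are positive. It is the
special case $N=1$, $M_j=x-iq_j$, $\tau=t$ of eq.~(\ref{eq:T}). Put
\begin{equation}
 r=t+\sqrt{|V|},\qquad \ell=(x^2+|y|)^{1/2},
\end{equation}
and fix a large number $R_0$.

\emph{Inner region, $\ell\le R_0r$.} This region lies within $o(1/d)$ of
$\kk_*$ and is a fixed bounded set in the variables $x/r$ and $y/r^2$. By
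eq.~(\ref{eq:Dthr}) and Lemma~\ref{lem:two}, $(r/t)^2(T-T^0)\to0$ almost
everywhere in these variables. By eqs.~(\ref{eq:dom}) and (\ref{eq:area}),
$(r/t)^2T$ and $(r/t)^2T^0$ are bounded in $L^{5/4}$ and hence uniformly
integrable. The Jacobian tends to $1/J$, so
\begin{equation}
 \int_{\ell\le R_0r}T\,\dd^2k
 =\frac1J\int_{\ell\le R_0r}T^0\,\dd x\,\dd y+o(t^2r).
 \label{eq:inner}
\end{equation}
This holds at bias $V$ and, with the same $r$, at bias $0$.

\emph{Outer region, $\ell>R_0r$.} For every bias between $0$ and $V$ we have
$|D_j|\ge c\ell$ and $q_j\le C\ell$. Since $\|W_j\|\le Cq_j$ and
$\|\dot M_j\|\le C/q_j$,
\begin{equation}
 \|g_j\|\le\frac{C}{\ell},\qquad \|A_j\|\le\frac{Cq_j}{\ell^2},\qquad
 \|\dot A_j\|\le\|\dot g_j\|\le\frac{C}{q_j\ell^2}.
 \label{eq:outerg}
\end{equation}
For $|\kk-\kk_*|\le1/d$ we have $\|\tau\|\le Ct\le C\ell/R_0$. Elsewhere
$\ell\ge c/d\gg\bar\tau$. In both cases the multiple reflections are weak, and
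eq.~(\ref{eq:T}) gives $\|Z\|\le2\|\tau\|$ and
$\|\dot Z\|\le C\|\tau\|[d+(q_\Le^{-1}+q_\Ri^{-1})/\ell]$. Therefore
\begin{equation}
 |\dot T|\le C\|\tau\|^2\Bigl[\frac{1}{\ell^3}
 \Bigl(\frac1{q_\Le}+\frac1{q_\Ri}\Bigr)+\frac{d}{\ell^2}\Bigr].
 \label{eq:Tdot}
\end{equation}
There are no boundary terms, because $T$ vanishes continuously at the band
edges.

A shell $L\le\ell\le2L$ has area $O(L^3)$, and the integral of $1/q_j$ over it
is $O(L^2)$. The bracket in eq.~(\ref{eq:Tdot}) thus integrates to
$O(1/L+dL)$. We sum over dyadic shells, separately inside and outside the disk
$|\kk-\kk_*|\le1/d$, and integrate over the bias. With $|V|\le r^2$ this yields
\begin{equation}
 \int_{\ell>R_0r}|T(V)-T(0)|\,\dd^2k\le\frac{Ct^2r}{R_0}+Cd\bar\tau^2|V|,
 \label{eq:outer}
\end{equation}
where $C$ is independent of $R_0$. For $T^0$ the same estimate holds on the
whole exterior $\ell>R_0r$ in the $(x,y)$ plane, without the last term. Since
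$R_0$ is arbitrary, it remains to integrate $T^0(V)-T^0(0)$ over the plane.

\emph{Evaluation.} Let $S=q_\Le+q_\Ri$ and $\Pi=q_\Le q_\Ri$. The denominator
of $T^0$ is $(x^2-\Pi-t^2)^2+S^2x^2$, and so
\begin{equation}
 \int T^0\,\dd x=\frac{4\pi t^2\,\Pi}{S(\Pi+t^2)}.
\end{equation}
From $|q_\Le^2-q_\Ri^2|=|V|$ we obtain $S\ge\sqrt{|V|}$,
$\Pi=(S^2-V^2/S^2)/4$, and $\dd y=2\Pi\,\dd S/S$. With an upper cutoff on $y$
that corresponds to $S=S_1$,
\begin{equation}
 \int T^0\,\dd x\,\dd y
 =8\pi t^2\int_{\sqrt{|V|}}^{S_1}
 \Bigl[\Pi-\frac{t^2\Pi}{\Pi+t^2}\Bigr]\frac{\dd S}{S^2}
 =8\pi t^2\Bigl[\frac{S_1}{4}-f(V,t)+O(S_1^{-1})\Bigr].
\end{equation}
The values of $S_1$ at biases $V$ and $0$ differ by an amount that vanishes as
the cutoff is removed. The difference of the two integrals is therefore
$-8\pi t^2[f(V,t)-f(0,t)]$. It does not depend on $\theta$, and all bounds are
uniform in $\theta$. This proves eq.~(\ref{eq:cusp}).

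\emph{AP alignment.} Only one electrode, say L, is singular, and
$T\le C\|\tau\|^2/|D_\Le|$. The patch contributes $O(\bar\tau^2)$, and its
inner region contributes $O(t^2r^2)$ for fixed $R_0$. In the outer region,
eq.~(\ref{eq:outerg}) for L gives
$|\dot T|\le C\|\tau\|^2[1/(q_\Le\ell^2)+d/\ell]$. The bracket integrates to
$O(1+dL^2)$ over a shell, and there are $O(|\ln r|)=O(d)$ shells. This proves
eq.~(\ref{eq:cuspAP}).
\end{pf}

Let $\kappa_*$ refer to the threshold point nearest to the zone center. The
term (\ref{eq:sqrt}) dominates the bias dependence of the total conductance for
\begin{equation}
 |V|=e^{-\zeta d},\qquad 4(\kappa_*-\bar\kappa)<\zeta<2\kappa_* .
 \label{eq:window}
\end{equation}
This window exists whenever $\kappa_*<2\bar\kappa$.

The origin of the cusp is the following. The bias opens a strip of width $|V|$
in $y$, say $\xi_\Le<0<\xi_\Ri$. In it the left surface has a true bound state
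at $x=-\sqrt{|\xi_\Le|}$, which the bulk cannot feed. If this state were kept
in equilibrium with its electrode, the golden rule would assign to it
\begin{equation}
 4t^2\int\pi\,\delta\bigl(x+\sqrt{|\xi_\Le|}\bigr)
 \frac{q_\Ri}{x^2+q_\Ri^2}\,\dd x\,\dd y
 =\frac{4\pi t^2}{|V|}\int_0^{|V|}\sqrt{\xi_\Ri}\,\dd\xi_\Ri
 =\frac{8\pi}{3}t^2\sqrt{|V|}.
 \label{eq:golden}
\end{equation}
After division by $J$ this is exactly the deficit (\ref{eq:sqrt}). The cusp
therefore cancels in a transfer-Hamiltonian treatment, which counts bound
states as current carrying.~\cite{Wortmann02}

\subsection{Embedded points: an inverse square-root peak}

\begin{theorem}
\label{thm:embedded}
With both types of critical points allowed, $\GAP(V)=O(\bar\tau^2)$ and
\begin{equation}
 \GP(V)=\sum_{\kk_*\ \mathrm{embedded}}
 \frac{\sqrt2\,\pi^2}{v_g\sqrt\gamma}\,
 \frac{t^2\,[1+o(1)]}{(t^2+V^2/4)^{1/4}}+O(d\bar\tau^2).
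 \label{eq:peak}
\end{equation}
\end{theorem}

\begin{pf}
Regular and threshold patches contribute $O(\bar\tau^2)$, as shown above. In an
embedded patch with AP alignment, $T\le C\bar\tau^2/|D_j|$ for the singular
electrode $j$. This is integrable by eq.~(\ref{eq:area}).

For P alignment put $r=(t^2+V^2/4)^{1/2}$ and $m=\min(|D_\Le|,|D_\Ri|)$.
Outside the disk $|\kk-\kk_*|\le1/d$ we have $m\ge c/d^2$ and
$T\le C\bar\tau^2/m^2$. By eq.~(\ref{eq:area}), this part of the patch
contributes $O(d\bar\tau^2)$.

Inside the disk, Lemma~\ref{lem:bound} gives
$T\le Ct^2/(t^2+|D_\Le D_\Ri|)$. The normalization of $u$ and
Lemma~\ref{lem:barrier} imply
$|D_\Le|+|D_\Ri|\ge|a_\Le-a_\Ri|\ge|V|/2$. The denominator is therefore at
least as large as each of $m^2$, $2tm$, and $m|V|/4$, so that
\begin{equation}
 T\le\frac{Ct^2}{m(m+r)}.
 \label{eq:domemb}
\end{equation}
By eq.~(\ref{eq:area}), the sets $m<r/R_0$ and $m>R_0r$ contribute at most
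$Ct^2(R_0r)^{-1/2}$.

On the remaining set let $x$ be the value of $a_j$ at $E=\EF$, $V=0$, and
substitute
\begin{equation}
 x=\theta V+rX,\qquad s=(r/\gamma)^{1/2}\,Y .
\end{equation}
The set is bounded in $(X,Y)$ and lies within $o(1/d)$ of $\kk_*$. On it,
$(r/t)^2T$ is bounded by eq.~(\ref{eq:domemb}). Let $V/r\to\hat V$ and
$t/r\to\hat t$. Equation~(\ref{eq:Demb}) gives
$\hat D_{\Le,\Ri}=X\mp\hat V/2-iY^2$. Because $\hat t^{\,2}+\hat V^2/4=1$,
\begin{equation}
 \hat D_\Le\hat D_\Ri-\hat t^{\,2}=(X-iY^2)^2-1 .
\end{equation}
Coupling and bias thus enter the denominator only through $r$. We apply
Lemma~\ref{lem:two} and bounded convergence, and then let $R_0\to\infty$. The
disk contributes $t^2[I_0+o(1)]/(v_g\sqrt{\gamma r})$, with
\begin{equation}
 I_0=\int\frac{4Y^4\,\dd X\,\dd Y}{[(X-1)^2+Y^4][(X+1)^2+Y^4]}
 =2\pi\int_{-\infty}^\infty\frac{Y^2\,\dd Y}{1+Y^4}=\sqrt2\,\pi^2 .
\end{equation}
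The $X$ integral here is the convolution of two Lorentzians. The result is
independent of $\theta$, which proves eq.~(\ref{eq:peak}).
\end{pf}

At zero bias the singular term is proportional to $t^{3/2}$. Let $\kappa_*$
refer to the embedded point nearest to the zone center. If
$3\kappa_*<4\bar\kappa$, then
\begin{equation}
 \lim_{d\to\infty}\frac{\ln\GP(0)}{d}=-\frac32\kappa_*>-2\bar\kappa,\qquad
 \frac{\GP(0)}{\GAP(0)}\ge e^{(2\bar\kappa-3\kappa_*/2)d-o(d)}.
 \label{eq:decay}
\end{equation}
The parallel conductance then decays more slowly than the probability density
of any transmitted wave in the gap. The reason is that $T$ is of order unity on
a spot of width $t/v_g$ and length $\sqrt{t/\gamma}$, however large $d$ is. For
$|V|\gg t$ each embedded point contributes $2\pi^2t^2/(v_g\sqrt{\gamma|V|})$,
so its current grows as $\sqrt{|V|}$.

\subsection{Magneto-resistance}

To convert these results into statements on $\rho$, we need a lower bound on
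the background. Assume that $\kappa_*>\bar\kappa$ at all critical points.
Assume also that there are points with $\kappa_0$ arbitrarily close to
$\bar\kappa$ at which $\im g_{00}(\EF,\kk)>0$ for both spins.

Fix $\delta>0$ such that the disk $\kappa_0\le\bar\kappa+\delta$ contains no
critical point. Let $\GP^b$ and $\GAP^b$ be its zero-bias conductances and
$\rho_b$ their asymmetry. On open sets in the interior of the zone where
$\im g_{00}\ge c$ for both spins, eq.~(\ref{eq:T}) gives $T\ge c\tau_0^2$.
Hence both background conductances equal $e^{-2\bar\kappa d+o(d)}$.

\begin{corollary}
Fix $\epsilon>0$ and let $|V|\le e^{-\epsilon d}$.

(a) Without critical points, $|\rho(V)-\rho(0)|\le e^{o(d)}|V|^{1+\alpha}$.

(b) With threshold points only, in the window (\ref{eq:window}),
\begin{equation}
 \rho(V)-\rho(0)=-\frac{16\pi\,\GAP(0)}{3[\GP(0)+\GAP(0)]^2}
 \sum_{\kk_*}\frac{t^2}{J}\,\sqrt{|V|}\;[1+o(1)].
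\end{equation}

(c) With embedded points, the nearest of which satisfies
$3\kappa_*<4\bar\kappa$, uniformly in $V$,
\begin{equation}
 \rho(V)=\rho_b+\frac{1-\rho_b}{1+\sqrt{|V|/V_c}}+o(1),\qquad
 \sqrt{V_c}=\frac{2\pi^2}{\GP^b+\GAP^b}
 \sum_{\kk_*\ \mathrm{embedded}}\frac{t^2}{v_g\sqrt\gamma}.
 \label{eq:shape}
\end{equation}
The width of the peak is $V_c=e^{-4(\kappa_*-\bar\kappa)d+o(d)}$.
\end{corollary}

\begin{pf}
Part (a) follows from Theorem~\ref{thm:none} and the lower bound on the
background. In the window (\ref{eq:window}), Theorem~\ref{thm:threshold} shows
that the change of $\GAP$ is exponentially smaller than that of $\GP$, which in
turn is exponentially smaller than the background. Linearizing $\rho$ in $\GP$
gives (b).

For (c), eq.~(\ref{eq:lip}) shows that the background changes with bias only by
a factor $1+o(1)$. The estimates in Theorem~\ref{thm:embedded} are local in
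$\kk$. Outside the background disk they therefore hold with $\bar\tau$ replaced
by $e^{-(\bar\kappa+\delta)d+o(d)}$, which makes the remainders negligible.
Hence $\rho=(\rho_b+w)/(1+w)+o(1)$, where $w$ is the sum in
eq.~(\ref{eq:peak}) divided by $\GP^b+\GAP^b$.

Choose $\zeta$ with $4(\kappa_*-\bar\kappa)<\zeta<\kappa_*$. For
$|V|\ge e^{-\zeta d}$ we have $|V|\gg t$, and so $w=\sqrt{V_c/|V|}\,[1+o(1)]$.
For smaller $|V|$, both $w$ and $\sqrt{V_c/|V|}$ tend to infinity.
Equation~(\ref{eq:shape}) holds in either range.
\end{pf}

If $n_\sigma=\im g_{00}(\EF,0)$ is positive for both spins, the background
concentrates at $\kk=0$. Then $\rho_b$ tends to the familiar Julli\`ere value
$(n_\uparrow-n_\downarrow)^2/(n_\uparrow+n_\downarrow)^2$.~\cite{Belashchenko04}
Equation~(\ref{eq:shape}) describes a peak that rises from this value to the
maximum $\rho=1$, without any defect or inelastic process.

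\subsection{A model electrode, and Co(0001)}

The following electrode shows that the assumptions can be met. Take $N=1$ and a
square lattice of unit spacing. A surface orbital of energy
$\varepsilon_0(\kk)$ couples to the vacuum with strength $\eta$. It couples
with strength $h(\kk)$ to a bulk band with center $e(\kk)$ and interlayer
hopping $t_b>0$:
\begin{equation}
 \Lambda=\Lambda_0+\frac{\eta^2}{E-\varepsilon_0-\Sigma},\qquad
 \Sigma=h^2\,\frac{E-e-i\sqrt{4t_b^2-(E-e)^2}}{2t_b^2}.
\end{equation}
Choose the real constant $\Lambda_0$ such that $M_0=\Lambda_0+K_\infty>0$. Then
\begin{equation}
 g=\frac1{M_0}+\frac{(\eta/M_0)^2}{\varepsilon+\Sigma-E},\qquad
 \varepsilon=\varepsilon_0-\frac{\eta^2}{M_0},
\end{equation}
and $\varepsilon$ at $E=\EF$ can be prescribed freely through $\varepsilon_0$.
Let $k_0>0$ be small.

For threshold points, take $h$ constant. For spin $\downarrow$ put
$e=\EF+2t_b+(k^2-k_0^2)/2$ and $\varepsilon=\EF+h^2/t_b+k_x^2-k_y^2$. Then
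$F_\downarrow$ is the disk $k\le k_0$. The denominator of $g$ vanishes on it
only at the four edge points with $|k_x|=|k_y|$, where $J\ne0$. For spin
$\uparrow$ put $e=\EF$, which makes $g$ analytic. Part (b) of the Corollary
applies.

For embedded points, take $e=\EF$ and $h=h_0\sin k_x\sin k_y$ for both spins.
This is the coupling of an $s$ orbital to a $d_{xy}$ band. Put
$\varepsilon=\EF+(k^2-k_0^2)/2$ for spin $\downarrow$, and $\varepsilon>\EF$
for spin $\uparrow$. The critical points are $(\pm k_0,0)$ and $(0,\pm k_0)$,
and part (c) applies. Since $\im g\propto k_x^2k_y^2$ near $\kk=0$ for both
spins, $\rho_b$ stays away from 1, and the height of the peak remains of order
unity.

The conditions on the position of $\kk_*$ are mild. For a work function of
5~eV one has $\bar\kappa\ge1.14$~\AA$^{-1}$. The window (\ref{eq:window}) then
exists for all $|\kk_*|<1.9$~\AA$^{-1}$, which covers the whole zone of
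Co(0001). Equation~(\ref{eq:decay}) holds for all $|\kk_*|<1.0$~\AA$^{-1}$.

We have not determined which case applies to Co(0001), but the published
electronic structure suggests where to look. Kurniawan \textit{et
al.}~\cite{Kurniawan26} find a minority-spin surface-state ring at
$|\kk|\approx0.08$~\AA$^{-1}$. It has $s$, $p_z$, and $d_{z^2}$ character and
is thus even. For the related fcc Co(111) surface, the minority Fermi sheet
nearest to the zone center is odd.~\cite{Belashchenko04} One should therefore
check whether the ring meets a band edge, or crosses a mirror line where only
odd states propagate. This requires a calculation for a single surface only. A
transport calculation on a fixed $\kk$ mesh cannot resolve the exponentially
small spots at large $d$. Indeed, Ref.~\onlinecite{Kurniawan26}, which reports
a saturating TMR, notes that the resonance becomes narrower than its mesh.

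\section{Concluding remarks}

The absence of a ZBA is not a general property of ballistic vacuum tunneling.
Within the class of surfaces considered, it is decided by the bound states on
the projected Fermi surface. The barrier shape affects the existence and the
position of the critical points, and the constants $t$, $J$, $v_g$, and
$\gamma$. It does not affect the functional forms (\ref{eq:f}),
(\ref{eq:peak}), and (\ref{eq:shape}).

The anomalies require equal electrodes and conserved lateral momentum, so they
are not expected in the tip geometry of Ref.~\onlinecite{Ding03}. Their bias
scales shrink exponentially with $d$. They are thus compatible with the smooth
variation over tenths of an eV found in Ref.~\onlinecite{Henk03}.

Our proofs concern the coherent model with rigidly shifted electrodes. They do
not cover degenerate bound states, states with $u_0=0$, spin-orbit coupling, or
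self-consistent charging of the surface states. We expect disorder and
relaxation to round both anomalies, and eq.~(\ref{eq:golden}) indicates that
fast refilling of the bound states removes the square-root cusp. The crossover
between the ballistic and the relaxed regime remains to be worked out.

\end{document}
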